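# Optimal Form of the Generalized Second Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized second law is known to hold for a quasi-stationary black hole formed by collapse, but it fixes only the sign of the entropy production. We determine the least possible production exactly, for a free scalar field with prescribed mean occupation numbers and prescribed entropy conditioned on the rest of the exterior. The incident state is arbitrary. It may be entangled with any system that stays outside, and it may populate superradiant modes. The proof rests on a new sharp inequality for conditional entropies in Gaussian channels.

## I. INTRODUCTION

According to the generalized second law [1], the black hole entropy $S_{BH}$ and the entropy of the matter outside obey $\Delta S_{BH}+\Delta S_{matter}\ge0$. Entropy dropped into a black hole must therefore be paid for with area. The law does not say how large the unavoidable excess is.

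Frolov and Page [2] proved the law for a quasi-stationary eternal black hole. Mukohyama [3] proved it for a scalar field around a black hole formed by collapse. His argument requires the initial and final states to commute with thermal states at the Hawking temperature, and those thermal states do not exist for superradiant modes. The commutativity condition can be removed by the monotonicity of relative entropy [4]. On that basis Wall [5] treated rapidly changing fields and arbitrary horizon slices. Later work uses gravitational algebras [6], null infinity and fluctuation theorems [7]. These results concern the sign of the production, often in settings more general than ours. Hosoya and Carlini [8] bounded the production by the classical information lost. To our knowledge, its minimum under the constraints studied here has not been determined.

The scattering is a bosonic Gaussian channel [9], so the question is one of minimum output entropy. When no outside system is correlated with the radiation, that problem was solved for one mode in [10]. It has recently been treated for many modes, through the entropy photon-number inequality [11] and the results of [12] and [13, Proposition 2]. The second law, however, counts the whole exterior, including apparatus and earlier radiation. The relevant entropy is then a conditional one, for which the unconditioned bound fails (Sec. IV). The closest known result is the conditional entropy power inequality of De Palma and Trevisan [14], which in general becomes sharp only at infinite energy.

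In this paper we solve the conditional problem at every finite energy (Theorem 8). This gives the exact minimum of $\Delta S_{BH}+\Delta S_{matter}$ (Theorem 9). One explicit consequence is

$$
\Delta S_{BH}+\Delta S_{matter}\ \ge\ \sum_iP_i(N_i)+(1-c)\,D(\rho\,\|\,\gamma\otimes\rho_R). \tag{1.1}
$$

Here $\rho$ is the joint state of the incident radiation and an outside system $R$, $\gamma$ is the product thermal state with the same occupation numbers $N_i$, and $D$ is the relative entropy. The functions $P_i\ge0$ and the constant $c<1$ are explicit and optimal.

Our method builds on the Fisher information approach to entropy inequalities [14,15]. From the classical work of Liu and Viswanath [16] we take the idea of interpolating towards the best Gaussian state. The additional step is to resolve the quantum Fisher information into a one-parameter family, using the monotone metrics of [17]. This family describes the effect of an arbitrary $R$ by a measure on an interval.

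Section II describes the scattering map and two of its properties. Section III constructs a non-decreasing functional and derives the optimal law from it. Section IV compares the result with earlier bounds. Two lemmas are proved in the appendices.

## II. SCALAR FIELD IN THE COLLAPSE BACKGROUND

We use the semiclassical setting of [3]. A real massless scalar field propagates on a spacetime in which collapsing matter settles to a black hole with inverse Hawking temperature $\beta$ and angular velocity $\Omega$. The incoming modes that precede the formation of the horizon are in their vacuum.

Let $A=A_1\cdots A_n$ be later incoming wave packets, with frequencies $\omega_i$ and azimuthal numbers $m_i$. Let $A'=A'_1\cdots A'_n$ be the corresponding outgoing packets. Let $R$ be any system of finite entropy that stays outside and takes no part in the scattering. The state of $AR$ is arbitrary, except that the mean occupations $N_i$ are finite.

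We write $S(A|R)=S(AR)-S(R)$. Throughout, integrals over $u$ run from $-\frac12$ to $\frac12$. A thermal mode with occupation $N$ has entropy

$$
g(N)=(N+1)\ln(N+1)-N\ln N=1+\int\ln\left(N+\tfrac12\pm u\right)du, \tag{2.1}
$$

and every state satisfies $|S(A|R)|\le S(A)\le\sum_ig(N_i)$.

### A. Definition of $T$

Consider one mode and drop its index. Put $x=\beta(\omega-\Omega m)\neq0$. Let $\eta>0$ be the squared modulus of the reflection coefficient, and let $\Gamma=1-\eta$. Then $\Gamma$ has the sign of $x$, and the mode is superradiant when $x<0$.

Up to a phase, the outgoing annihilation operator is

$$
a'=\sqrt\eta\,a+\sqrt{|\Gamma|}\,d,\qquad
d=\begin{cases}h&(x>0),\\ h^\dagger&(x<0).\end{cases} \tag{2.2}
$$

Here $h$ is a thermal mode with occupation $(e^{|x|}-1)^{-1}$. For $x>0$ this is Wald's S-matrix [18], as used in [3], with the Hawking partner traced out. For $x<0$ see [2,9,19]. The modes $h_i$ arise from the early vacuum, so they are independent of each other and of $AR$.

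Equation (2.2) defines a channel $T$ from $A$ to $A'$, which we extend by the identity on all other systems. The mean occupation changes to

$$
N'=\eta N+\frac{\Gamma}{e^x-1}.
$$

We set $W=N+\frac12$ and $W'=N'+\frac12$, and define

$$
\nu(u)=\Gamma\left(\tfrac12\coth\tfrac x2+u\right). \tag{2.3}
$$

For either sign of $x$, $\nu$ is strictly positive on $[-\frac12,\frac12]$, and $\eta(W+u)+\nu(u)=W'+u$.

### B. Entropic properties of $T$

We begin with the Gaussian states that will turn out to be optimal.

**Definition 1.** Let $b_1,b_2$ be independent thermal modes with occupations $W_1-\frac12$ and $W_2-\frac12$. Fix $\epsilon=\pm1$ and put $Z={\rm diag}(1,\epsilon)$. Let $f_1=b_1$, and let $f_2=b_2$ if $\epsilon=1$ and $f_2=b_2^\dagger$ if $\epsilon=-1$. For a real matrix $\Lambda$ with $\Lambda Z\Lambda^{\sf T}=Z$, put $(a,q)^{\sf T}=\Lambda(f_1,f_2)^{\sf T}$. Then $a$ annihilates a mode $A$, and $q$ is the annihilation or creation operator of a second mode $Q$.

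We call the resulting state of $AQ$ *standard*. Its covariance matrix is $C=\Lambda\,{\rm diag}(W_1,W_2)\Lambda^{\sf T}$, and its *profile* is

$$
v(u)=\frac{\det(C+uZ)}{C_{22}+\epsilon u}=C_{11}+u-\frac{C_{12}^2}{C_{22}+\epsilon u}. \tag{2.4}
$$

The profile is concave. The state is faithful (has no zero eigenvalue) exactly when $C\pm Z/2>0$, that is, when $C_{22}>\frac12$ and $v(\pm\frac12)>0$. Since $\Lambda^{-1}=Z\Lambda^{\sf T}Z$, we also have

$$
\frac1{v(u)}=\left[(C+uZ)^{-1}\right]_{11}=\frac{\Lambda_{11}^2}{W_1+u}+\frac{\Lambda_{12}^2}{W_2+\epsilon u}. \tag{2.5}
$$

**Lemma 2.** *A standard state has $S(A|Q)=1+\int\ln v\,du$. The map $T$ sends it to a standard state with profile $\eta v+\nu$, and preserves faithfulness.*

**Proof.** We have $\det(C+uZ)=(W_1+u)(W_2+\epsilon u)$, so (2.1) gives the entropy. By (2.2), $T$ replaces $C_{11}$ by $\eta C_{11}+\nu(0)$ and $C_{12}$ by $\sqrt\eta\,C_{12}$. It leaves $C_{22}$ unchanged and creates no other second moments. The new matrix is positive definite, so a rotation ($\epsilon=1$) or a boost ($\epsilon=-1$) diagonalizes it. The output is therefore standard, and (2.4) gives the remaining claims. $\Box$

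We next attach a similar function to non-Gaussian states.

**Definition 3.** Let $\dim R<\infty$. A state $\rho$ of $AR$ or $AQR$ is *regular* if all moments of the total number operator $\hat n$ are finite and $\rho\ge\delta\,\sigma\otimes1_R$ for some $\delta>0$. Here $\sigma$ is a faithful thermal state of $A$ or a faithful standard state of $AQ$, respectively. In an eigenbasis of $\rho$, with eigenvalues $p_j$, define for $|u|<\frac12$

$$
w_{jk}=(\tfrac12+u)p_j+(\tfrac12-u)p_k,\qquad
\|X\|_\rho^2=\sum_{jk}\frac{|X_{jk}|^2}{w_{jk}},\qquad
y_\rho(u)=\big\|[a,\rho]\big\|_\rho^2 .
$$

By Lemma 2, $T$ preserves regularity. A thermal mode has $y=1/(W+u)$.

Let $\mu$ be the measure that assigns weight $\frac12|a_{jk}|^2(p_j+p_k)$ to the point $z=2(p_j-p_k)/(p_j+p_k)\in(-2,2)$. Then

$$
y_\rho(u)=\int\frac{z^2\,d\mu(z)}{1+zu},\qquad
\int d\mu=\langle a^\dagger a\rangle+\tfrac12,\qquad
\int z\,d\mu=\langle[a,a^\dagger]\rangle=1. \tag{2.6}
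$$

For any measure $\mu$ we denote the first integral in (2.6) by $y_\mu(u)$.

**Lemma 4.** *For regular $\rho$ and $|u|<\frac12$,*

$$
\frac1{y_{T\rho}(u)}\ge\frac{\eta}{y_\rho(u)}+\nu(u). \tag{2.7}
$$

**Proof.** Put $J_u(Y)=(\frac12+u)\rho Y+(\frac12-u)Y\rho$. For trace-class $X$, the Cauchy–Schwarz inequality gives

$$
\|X\|_\rho^2=\sup_{Y\ {\rm bounded}}\frac{|{\rm Tr}\,Y^\dagger X|^2}{{\rm Tr}\,Y^\dagger J_u(Y)} .
$$

Restricting $Y$ to a subsystem shows that the norm does not increase when a partial trace is applied to both $X$ and $\rho$.

Let $\tau$ be the product of $\rho$ with the thermal state of $h$, and take $X=\alpha_1[a,\tau]+\alpha_2[d,\tau]$ with real $\alpha_j$. The first term is diagonal in the number basis of $h$ and the second is off-diagonal, so they are orthogonal. Replacing $h$ by $h^\dagger$ changes $u$ to $-u$ in its norm. Hence, for either sign of $x$,

$$
\|X\|_\tau^2=\alpha_1^2\,y_\rho+\alpha_2^2\,|\Gamma|/\nu .
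$$

Complete (2.2) to a two-mode Bogoliubov transformation and invert it. This gives $a=\sqrt\eta\,a'+\cdots$ and $d=\pm\sqrt{|\Gamma|}\,a'+\cdots$, with the sign of $\Gamma$. The omitted terms act on the mode that enters the horizon, and their commutators vanish when that mode is traced out. Therefore

$$
\left(\alpha_1\sqrt\eta\pm\alpha_2\sqrt{|\Gamma|}\right)^2y_{T\rho}\le\alpha_1^2\,y_\rho+\alpha_2^2\,|\Gamma|/\nu .
$$

Choose $\alpha_1=\sqrt\eta/y_\rho$ and $\alpha_2=\pm\nu/\sqrt{|\Gamma|}$. $\Box$

## III. THE GENERALIZED SECOND LAW

As in [2,3], we combine the first law $\Delta S_{BH}=\beta(\Delta M-\Omega\Delta J)$ with conservation of energy and angular momentum. Since the state of $R$ does not change,

$$
\Delta S_{BH}=\sum_ix_i(N_i-N_i'),\qquad
\Delta S_{matter}=S(A'|R)-S(A|R). \tag{3.1}
$$

The task is thus to minimize $S(A'|R)$ at fixed $N_i$ and fixed $S(A|R)$. We first treat one mode, with a Lagrange multiplier $\lambda$ for the entropy.

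### A. Non-decreasing functional

**Definition 5.** For $-2\le z_2\le1/W\le z_1\le2$, let

$$
v(u)=\frac{(1+z_1u)(1+z_2u)}{z_1+z_2-z_1z_2(W-u)} . \tag{3.2}
$$

For $0\le\lambda\le1$, define

$$
\psi(\lambda,N)=1-\lambda+\min_{z_1,z_2}\int\big[\ln(\eta v+\nu)-\lambda\ln v\big]\,du . \tag{3.3}
$$

Let $\mu=\mu_1\delta_{z_1}+\mu_2\delta_{z_2}$ be the measure with mass $W$ and first moment $1$. Its second moment is $z_1+z_2-Wz_1z_2$, from which $1/v=y_\mu$ follows. The Cauchy–Schwarz inequality gives $1\le y_\mu\int(1+zu)\,d\mu$. Together with $|z|\le2$, this yields

$$
\frac{1-2|u|}{4W}\le v(u)\le W+u . \tag{3.4}
$$

By dominated convergence, the integral in (3.3) is continuous in $(z_1,z_2)$, so the minimum exists.

Each function (3.2) is realized by a Gaussian state with $\langle a^\dagger a\rangle=N$, in the sense that

$$
S(A|Q)=1+\int\ln v\,du,\qquad S(A'|Q)=1+\int\ln(\eta v+\nu)\,du . \tag{3.5}
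$$

There are three cases.

* If $z_1$ or $z_2$ equals $1/W$, then $v=W+u$. Take the thermal state.
* If $z_2=0$, then $v=1/z_1+u$. Take the thermal state of occupation $1/z_1-\frac12$, displaced so that its occupation becomes $N$.
* Otherwise take the standard state with $W_j=1/|z_j|$, $\epsilon={\rm sgn}\,z_2$ and $\Lambda_{1j}^2=\mu_j|z_j|$. By (2.5) its profile is $v$, and $C_{11}=W$.

In particular, $(z_1,z_2)=(2,-2)$ gives the pure two-mode squeezed state, which has $S(A|Q)=-g(N)$.

The next lemma says that a minimizer among two-point measures satisfies the first-order condition with respect to general measures. It is proved in Appendix A.

**Lemma 6.** *Let $N>0$ and $0<\lambda\le1$, and let $v_*$ attain the minimum in (3.3). Then $v_*$ is the profile of a faithful standard state with $C_{11}\le W$. Put*

$$
\chi=v_*\left(\lambda-\frac{\eta v_*}{\eta v_*+\nu}\right).
$$

*If $\mu$ is a positive measure on $(-2,2)$ with mass at most $W$, first moment $1$ and integrable $y_\mu$, then*

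$$
\int\chi\,\big(y_\mu-1/v_*\big)\,du\ge0 . \tag{3.6}
$$

Now let $\rho$ be a regular state of $AR$. Let $\rho_*$ be a faithful standard state of two auxiliary modes $BQ$, with profile $v_*$. Define

$$
\rho_\theta={\rm Tr}_B\big[U_\theta(\rho\otimes\rho_*)U_\theta^\dagger\big],\qquad
U_\theta=e^{\theta(a^\dagger b-ab^\dagger)},\qquad 0\le\theta\le\tfrac\pi2 . \tag{3.7}
$$

This path of states of $AQR$ runs from $\rho\otimes(\rho_*)_Q$ to $(\rho_*)_{AQ}\otimes\rho_R$. Its marginal on $QR$ is constant. Appendix B proves the following formula for its entropy.

**Lemma 7.** *Each $\rho_\theta$ is regular, and $y_{\rho_\theta}$ is integrable. The entropy $S(\rho_\theta)$ is Lipschitz on $[0,\frac\pi2]$, and almost everywhere*

$$
\frac{d}{d\theta}S(\rho_\theta)=2\tan\theta\int\big(v_*\,y_{\rho_\theta}-1\big)\,du . \tag{3.8}
$$

**Theorem 8.** *For every state of $AR$ with $\langle a^\dagger a\rangle\le N$ and every $0\le\lambda\le1$,*

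$$
S(A'|R)-\lambda S(A|R)\ge\psi(\lambda,N). \tag{3.9}
$$

*Equality is attained by a Gaussian state with $\langle a^\dagger a\rangle=N$ in which $R$ is at most one mode.*

**Proof.** The statement about equality is (3.5). If $N=0$, then $A$ is in the vacuum and both sides of (3.9) equal $g(N')$. The case $\lambda=0$ follows from $\lambda>0$ by continuity. We therefore take $N>0$ and $\lambda>0$.

Suppose first that $\rho$ is regular. Use the state supplied by Lemma 6 as $\rho_*$ in (3.7), and define

$$
{\cal U}(\theta)=\lambda S(A|QR)_{\rho_\theta}-S(A'|QR)_{T\rho_\theta}.
$$

We show that ${\cal U}$ does not decrease.

On characteristic functions, $T$ rescales the argument $\zeta$ of the mode by $\sqrt\eta$ and multiplies by $e^{-\nu(0)|\zeta|^2}$. The operation (3.7) multiplies two characteristic functions evaluated at $\zeta\cos\theta$ and $\zeta\sin\theta$. Hence $T\rho_\theta$ is the path (3.7) built from $T\rho$ and $T\rho_*$.

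Write $y=y_{\rho_\theta}$ and $y'=y_{T\rho_\theta}$. Lemmas 2 and 7 give

$$
\frac{d{\cal U}}{d\theta}=2\tan\theta\int\Big[\lambda(v_*y-1)-\big((\eta v_*+\nu)y'-1\big)\Big]du .
$$

By Lemma 4, $y'\le y/(\eta+\nu y)$. Therefore

$$
(\eta v_*+\nu)y'-1\le\frac{\eta(v_*y-1)}{\eta+\nu y}\le\frac{\eta(v_*y-1)}{\eta+\nu/v_*}.
$$

The second step holds for either sign of $v_*y-1$, because $y-1/v_*$ has the same sign. It follows that

$$
\frac{d{\cal U}}{d\theta}\ge2\tan\theta\int\chi\,(y-1/v_*)\,du .
$$

Since $\rho_*$ has zero mean, the occupation of $A$ in $\rho_\theta$ is a convex combination of those in $\rho$ and $\rho_*$. It is thus at most $N$. By (2.6), inequality (3.6) applies, and so $d{\cal U}/d\theta\ge0$ almost everywhere. Hence ${\cal U}(0)\le{\cal U}(\frac\pi2)=-\psi(\lambda,N)$, which is (3.9).

For a general state we use Winter's continuity theorem [20]: on states with a common bound on $\langle a^\dagger a\rangle$, $S(A|R)$ is uniformly continuous in trace norm, with a modulus independent of $R$.

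Apply to $A$ the channel that keeps its first $k$ number states and sends the rest to the vacuum. Truncate $R$ to $k$ dimensions in the same way. Then admix, with weight $1/k$, the thermal state of occupation $N$ tensored with the maximally mixed state of the truncated $R$. The resulting states are regular, have occupation at most $N$, and converge to $\rho$ in trace norm. Their images under $T$ have occupation at most $N'$ and converge to $T\rho$. So (3.9) passes to the limit. $\Box$

### B. Proof of the optimal law

We return to $n$ modes, each with its own $x_i$, $\eta_i$ and $\psi_i$. Put $G=\sum_ig(N_i)$.

**Theorem 9.** *Every initial state with mean occupations $N_i$ and $S(A|R)=s$ satisfies*

$$
\Delta S_{BH}+\Delta S_{matter}\ge{\cal B}(\{N_i\},s), \tag{3.10}
$$

*where*

$$
{\cal B}(\{N_i\},s)=\sum_ix_i(N_i-N_i')+\max_{0\le\lambda\le1}\Big[\sum_i\psi_i(\lambda,N_i)-(1-\lambda)s\Big].
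$$

*For all $N_i\ge0$ and every possible entropy $-G\le s\le G$, equality is attained. It is attained by a product of the Gaussian states in (3.5), or by a mixture of two such products whose label is stored in $R$.*

**Proof.** Write $A_{<i}=A_1\cdots A_{i-1}$, and let $\psi_i$ stand for $\psi_i(\lambda,N_i)$. Use the chain rule, then Theorem 8 with $A'_{<i}R$ as the outside system, and then the fact that a channel on the conditioning system cannot lower a conditional entropy:

$$
\begin{aligned}
S(A'|R)&=\sum_iS(A_i'|A'_{<i}R)\ge\sum_i\big[\lambda S(A_i|A'_{<i}R)+\psi_i\big]\\
&\ge\sum_i\big[\lambda S(A_i|A_{<i}R)+\psi_i\big]=\lambda s+\sum_i\psi_i .
\end{aligned}
$$

With (3.1), this proves (3.10).

For equality, let ${\cal G}$ be the compact set of pairs $(s,s')=(S(A|R),S(A'|R))$ given by products of the states in (3.5). Conditional entropies are averaged in a mixture whose label is stored in $R$. Every point on the lower boundary $s'=\varphi(s)$ of the convex hull of ${\cal G}$ is therefore realized by at most two products. The domain of $\varphi$ is $[-G,G]$, and convex duality gives

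$$
\varphi(s)=\sup_{\lambda\in\mathbb R}\big[\lambda s+\Psi(\lambda)\big],\qquad
\Psi(\lambda)=\min_{(t,t')\in{\cal G}}\,(t'-\lambda t).
$$

On $[0,1]$ we have $\Psi=\sum_i\psi_i$. It remains to show that other values of $\lambda$ are not needed.

By (3.4), the thermal product is a minimizer at $\lambda=1$. It has the largest input entropy, so it remains a minimizer for $\lambda>1$. There $\lambda s+\Psi(\lambda)$ has slope $s-G\le0$.

Since $z^2/(1+zu)$ is convex in $z$, the choice $(z_1,z_2)=(2,-2)$ minimizes $v$ pointwise. The squeezed product is thus a minimizer for all $\lambda\le0$. There the slope is $s+G\ge0$. The supremum is therefore attained in $[0,1]$. $\Box$

To make the bound explicit, define

$$
P_i(N_i)=g(N_i')-g(N_i)+x_i(N_i-N_i'),\qquad
c_i=\eta_i\max\left\{\frac{N_i}{N_i'},\frac{N_i+1}{N_i'+1}\right\},
$$

and let $c=\max_ic_i$. Since $\nu_i(\pm\frac12)>0$, we have $c<1$.

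**Corollary 10.** *Inequality (1.1) holds. If all $N_i>0$, the coefficient $1-c$ cannot be increased. The total entropy production is non-negative. It vanishes if and only if no mode is superradiant and the incident radiation is uncorrelated with $R$ and thermal with $N_i=(e^{x_i}-1)^{-1}$.*

**Proof.** For $v\le W+u$ and $\lambda\ge c_i$, the derivative of the integrand of (3.3) with respect to $\ln v$ is

$$
\frac{\eta v}{\eta v+\nu}-\lambda\le\frac{\eta(W+u)}{W'+u}-\lambda\le0 .
$$

The thermal profile is therefore optimal, and $\psi_i=g(N_i')-\lambda g(N_i)$. Take $\lambda=c$ in (3.10) and use $G-s=D(\rho\|\gamma\otimes\rho_R)$ to obtain (1.1).

Suppose that (1.1) held with $c$ replaced by some $\lambda$ with $0<\lambda<c_i$. Taking the other modes thermal, we see that the thermal profile would minimize (3.3) for mode $i$. The function $H(z)$ of Appendix A would then lie above an affine function on $(-2,2)$. But $\lambda<c_i$ makes $\chi$ negative at one of the endpoints $u=\mp\frac12$, so $H(z)\to-\infty$ as $z\to\pm2$. This is a contradiction.

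Finally,

$$
P_i(N_i)=\int_{N_i'}^{N_i}\big[x_i-\ln(1+1/t)\big]\,dt .
$$

If $x_i>0$, the integrand is increasing and vanishes at $(e^{x_i}-1)^{-1}$, and $N_i'$ lies between that value and $N_i$. So $P_i\ge0$, with equality only when $N_i$ takes that value. If $x_i<0$, the integrand is negative and $N_i'>N_i$, so $P_i>0$. The remaining claims follow from (1.1), which is an equality when $\rho=\gamma\otimes\rho_R$. $\Box$

Because $R$ is arbitrary, feedback cannot beat the bound.

**Corollary 11.** *Let the packets scatter one after another. Between scatterings, let arbitrary unitary operations act on the whole exterior, including the radiation already returned. Let $N_i<\infty$ be the occupation of packet $i$, and let $s_i$ be its entropy conditioned on the rest of the exterior, both taken just before it scatters. Then the total production is at least ${\cal B}(\{N_i\},\sum_is_i)$.*

**Proof.** The unitary operations leave the exterior entropy unchanged. By Theorem 8, scattering $i$ changes it by at least $\psi_i(\lambda,N_i)-(1-\lambda)s_i$. Sum over $i$, add $\Delta S_{BH}$, and maximize over $\lambda$. $\Box$

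Inequality (3.10) also holds for infinitely many modes, provided that

$$
\sum_i\big[g(N_i)+g(N_i')+|x_i(N_i-N_i')|\big]<\infty .
$$

Indeed, omitting the modes $i>n$ changes each conditional entropy by at most the tail of this sum, and $|\psi_i|\le g(N_i)+g(N_i')$. We may therefore let $n\to\infty$ at each fixed $\lambda$.

## IV. SUMMARY AND DISCUSSION

We have replaced the zero on the right-hand side of the generalized second law of [3] by the exact minimum. No better bound can be expressed in terms of the occupations and the conditional entropy of the incident radiation. No commutativity assumption is needed, and superradiance, outside correlations and feedback are all allowed.

Some special cases were known. The term $\sum_iP_i$ is the production for thermal incident radiation, which is discussed in [2]. That it is a lower bound follows from monotonicity of relative entropy alone. When every $N_i$ has its Hawking value, $c=\max_i\eta_i$, and (1.1) follows from [14]; without $R$ it follows from [21].

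For one mode, the conditional entropy power inequality [14] reads

$$
e^{S(A'|R)}\ge\eta\,e^{S(A|R)}+e^{1+\int\ln\nu\,du}.
$$

It follows from our result. For the states in (3.5) it is the superadditivity of the geometric mean applied to $\eta v+\nu$, and it extends to their labelled mixtures by convexity. That step is strict unless $v$ is proportional to $\nu$. At finite $N$ an affine profile has slope one, so proportionality requires $x>0$ and $v=\frac12\coth\frac x2+u$. Our bound is thus strictly stronger except at the entropy of a Hawking-thermal mode.

The unconditioned one-mode bound [10] is $S(A')\ge g\big(\eta g^{-1}(S(A))+\Gamma/(e^x-1)\big)$. At $S(A)=g(N)$ its slope is $\eta g'(N')/g'(N)$. By (2.1), this is a weighted mean over $u$ of $\eta(W+u)/(W'+u)$. By Corollary 10, the slope of $\varphi$ at the same point is the maximum $c$ of that function, which is larger unless $N=N'$. Just below $s=g(N)$, correlations with $R$ therefore give an output entropy that the unconditioned bound would forbid. This is why the unconditioned results [10–13] cannot replace Theorem 8.

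The physical inputs remain those of [2,3]: a free field, the mode relation (2.2), and the linearized first law. In Corollary 11 the parameters $\beta$, $\Omega$ and $\eta_i$ may change from one step to the next, which accommodates a prescribed slow drift of the background. We have not derived the backreaction. Nor do we obtain an optimal remainder for interacting fields, or between the arbitrary horizon slices of [5].

## APPENDIX A: A PROOF OF LEMMA 6

Let $F(z_1,z_2)$ be the integral in (3.3), and let $\mu_*=\mu_1\delta_{z_1}+\mu_2\delta_{z_2}$ be a minimizing measure. Call it *degenerate* if $v_*=W+u$. Otherwise $z_2<1/W<z_1$, and both weights are positive.

In the non-degenerate case, the denominator of (3.2) equals

$$
\mu_1z_1^2(1+z_2u)+\mu_2z_2^2(1+z_1u),
$$

which is positive on the closed interval $|u|\le\frac12$. Near the minimizer, $F$ is therefore a continuously differentiable function minus $\lambda\sum_j\int\ln(1+z_ju)\,du$. It follows that $\partial F/\partial z_j\to\pm\infty$ as $z_j\to\pm2$. Hence the minimizer has $|z_j|<2$.

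The state listed after (3.5) is thus faithful in all cases. In the first two cases of that list, we omit the displacement and adjoin an independent faithful thermal mode $Q$. This proves the first claim. It also shows that $v_*$ is concave and that $\chi$ is continuous on $[-\frac12,\frac12]$.

For $|z|<2$, put

$$
H(z)=\int\chi(u)\frac{z^2}{1+zu}\,du .
$$

The first variation of $F$ at $\mu_*$ is $\int\chi\,\delta y\,du=\delta\int H\,d\mu$, with $H$ held fixed. We shall find an affine function $\ell$ such that $K=H-\ell$ is non-negative and vanishes on the support of $\mu_*$. Note that $\int\ell\,d\mu$ is the same for all measures of mass $W$ and first moment $1$.

*Degenerate case.* Let $\ell$ be the tangent to $H$ at $1/W$. For $|z|<2$ and small $t\ge0$, the measure

$$
t\,\delta_z+(W-t)\,\delta_{(1-tz)/(W-t)}
$$

belongs to the family of Definition 5. The derivative of $F$ along it at $t=0$ is $K(z)$. Hence $K(z)\ge0$.

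*Non-degenerate case.* Let $\ell$ agree with $H$ at $z_1$ and $z_2$. Then $0=\partial F/\partial z_j=\mu_jK'(z_j)$, so $K$ has two double zeros.

For $k\ge2$, the divided difference of $z\mapsto z^2/(1+zu)$ at nodes $t_0,\dots,t_k$ is $(-u)^{k-2}/\prod_j(1+t_ju)$. Put $\Pi(u)=(1+z_1u)^2(1+z_2u)^2$. The divided differences of $K$ at $(z_1,z_1,z_2)$ and $(z_1,z_2,z_2)$ vanish, so

$$
\int\frac{\chi}{\Pi}\,(1+z_ju)\,du=0\qquad(j=1,2).
$$

Thus $\chi/\Pi$ is orthogonal to all affine functions of $u$. Newton's interpolation formula gives

$$
K(z)=(z-z_1)^2(z-z_2)^2\int\frac{\chi(u)}{\Pi(u)}\,\frac{u^2}{1+zu}\,du . \tag{A1}
$$

Now $\chi<0$ exactly where the concave function $(1-\lambda)\eta v_*-\lambda\nu$ is positive. If that set is empty, (A1) is non-negative. Otherwise it is an interval with endpoints $u_1<u_2$.

The function $u^2/(1+zu)$ is convex in $u$. Subtract from it the affine function that agrees with it at $u_1$ and $u_2$. This does not change (A1). The difference is non-positive inside the interval and non-negative outside, so its product with $\chi$ is non-negative. Again $K\ge0$.

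Finally, take $\mu$ as in the lemma. Add an atom at $z=0$ to raise its mass to $W$. This changes neither $y_\mu$ nor the first moment. Since $\chi$ is bounded and $y_\mu$ is integrable, Fubini's theorem gives

$$
\int\chi\,(y_\mu-1/v_*)\,du=\int H\,d\mu-\int H\,d\mu_*=\int K\,d\mu\ge0 .\qquad\Box
$$

## APPENDIX B: A PROOF OF LEMMA 7

*Regularity.* Let $\rho\ge\delta\,\sigma\otimes1_R$, where $\sigma$ is thermal with occupation $W_0-\frac12>0$. Then $\rho_\theta\ge\delta\,\sigma_\theta\otimes1_R$, where $\sigma_\theta$ is the standard state obtained by using $\sigma$ in (3.7). Its profile is $(W_0+u)\cos^2\theta+v_*\sin^2\theta$, so it is faithful for all $\theta\in[0,\frac\pi2]$. Operator monotonicity of the logarithm gives

$$
0\le-\ln\rho_\theta\le L(1+\hat n) \tag{B1}
$$

as quadratic forms, with a constant $L$ independent of $\theta$.

The unitary $U_\theta$ conserves the total particle number, and its generator is bounded relative to that number. So $\rho_\theta$ has all moments finite and is regular. For the same reason, it is continuously differentiable in the norm $\|(1+\hat n)^{1/2}X(1+\hat n)^{1/2}\|_1$.

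Positivity of relative entropy gives

$$
S(\rho_{\theta'})-S(\rho_\theta)\le-{\rm Tr}\,(\rho_{\theta'}-\rho_\theta)\ln\rho_\theta .
$$

By (B1), and by exchanging $\theta$ and $\theta'$, the entropy is Lipschitz. At a point of differentiability, letting $\theta'\to\theta$ from both sides yields

$$
dS/d\theta=-{\rm Tr}\,\dot\rho_\theta\ln\rho_\theta . \tag{B2}
$$

In an eigenbasis of $\rho_\theta$, for $r=a$ or $q$,

$$
\sum_{jk}|r_{jk}|^2(p_j+p_k)\big(|\ln p_j|+|\ln p_k|\big)<\infty . \tag{B3}
$$

Indeed, by (B1) the terms with $p_k|\ln p_j|$ sum to at most $L\,{\rm Tr}[r\rho_\theta r^\dagger(1+\hat n)]$. Those with $p_k|\ln p_k|$ sum to at most $L\,{\rm Tr}[\rho_\theta(1+\hat n)^2]$. The other terms are bounded in the same way with $r^\dagger$.

We also have

$$
\ln p_j-\ln p_k=\int\frac{p_j-p_k}{w_{jk}}\,du . \tag{B4}
$$

Together with (B3), this shows that $y_{\rho_\theta}$ is integrable.

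*A Gaussian identity.* Let $J_u$ be as in the proof of Lemma 4, formed with whichever state appears in the commutator. A thermal mode $\sigma$ of occupation $N$ satisfies $(N+1)\,b\sigma=N\sigma b$. Hence

$$
J_u(b)=-(W+u)[b,\sigma],\qquad J_u(b^\dagger)=(W-u)[b^\dagger,\sigma].
$$

Apply these relations to the normal modes of $\rho_*$, and transform with $\Lambda$ using $Z\Lambda^{-1}=\Lambda^{\sf T}Z$. The result is

$$
\begin{pmatrix}J_u(b)\\J_u(q)\end{pmatrix}=-(C+uZ)Z\begin{pmatrix}[b,\rho_*]\\ [q,\rho_*]\end{pmatrix}.
$$

With $\kappa(u)=C_{12}/(C_{22}+\epsilon u)$, this gives $J_u(b-\kappa q)=-v_*[b,\rho_*]$.

Tensor this identity with $\rho$ and conjugate by $U_\theta$, which turns $b$ into $b\cos\theta+a\sin\theta$. Then trace over $B$. Writing $Y={\rm Tr}_B[b\,U_\theta(\rho\otimes\rho_*)U_\theta^\dagger]$, we obtain, for every $u$,

$$
Y_{jk}\cos\theta=v_*(u)\,a_{jk}(p_j-p_k)\sin\theta-w_{jk}\big(a_{jk}\sin\theta-\kappa(u)\,q_{jk}\big). \tag{B5}
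$$

*The derivative.* From (3.7), $\dot\rho_\theta=[a^\dagger,Y]+[a^\dagger,Y]^\dagger$. For $\theta<\frac\pi2$, (B5) at $u=0$ bounds $|Y_{jk}|$ by a constant times $(|a_{jk}|+|q_{jk}|)(p_j+p_k)$. By (B3), the following sums therefore converge absolutely. Equations (B2) and (B4) give

$$
\frac{dS}{d\theta}=2\,{\rm Re}\sum_{jk}\overline{a_{jk}}\,Y_{jk}(\ln p_j-\ln p_k)
=2\,{\rm Re}\int du\sum_{jk}\overline{a_{jk}}\,Y_{jk}\frac{p_j-p_k}{w_{jk}} .
$$

Under the integral, insert (B5) at the same value of $u$. Three sums appear:

$$
\sum_{jk}|a_{jk}|^2\frac{(p_j-p_k)^2}{w_{jk}}=y_{\rho_\theta},\qquad
\sum_{jk}|a_{jk}|^2(p_j-p_k)=1,
$$

$$
\sum_{jk}\overline{a_{jk}}\,q_{jk}(p_j-p_k)=\langle[q,a^\dagger]\rangle=0 .
$$

The sum under the integral is therefore $\tan\theta\,(v_*y_{\rho_\theta}-1)$, which proves (3.8). $\Box$
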